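\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\X}{\mathsf X}
\newcommand{\G}{\mathrm G}
\newcommand{\K}{\mathrm K}
\newcommand{\M}{\mathrm M}
\newcommand{\W}{\mathrm W}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\rX}{\rho_{\X}}
\newcommand{\wt}{\widetilde}
\newcommand{\cz}{\mathrm c}
\newcommand{\sz}{\mathrm s}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Resonances on $\SL(3,\R)/\SO(3)$ by partial fractions]
{Resonances for the Laplacian on $\SL(3,\R)/\SO(3)$:\\ a proof by partial fractions}
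\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 43A85; secondary: 58J50, 22E30}

\begin{abstract}
We give a short proof of the theorem of Hilgert, Pasquale and Przebinda on the meromorphic continuation of the resolvent of the Laplacian on $\SL(3,\R)/\SO(3)$, its poles and its residues. The addition formula turns the product of three hyperbolic tangents in the Plancherel density into a sum, and the Weyl group reduces this sum to one term. Subtracting the principal parts of that term expresses the resolvent as a holomorphic function plus explicit inverse square roots. The Riemann surface, the resonances and the residue operators are all read off from this one formula.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On a noncompact Riemannian manifold the Laplacian may have no eigenvalues at all. Its resolvent, applied to compactly supported functions, can nevertheless often be continued through the continuous spectrum. The poles of the continuation, called resonances, then provide discrete spectral data. One would like to know on which Riemann surface the continuation lives, where its poles are, and which operators occur as residues.

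For Riemannian symmetric spaces of the noncompact type and rank one, the answers are due to Guillop\'e and Zworski \cite{GZ95} in the real hyperbolic case, and to Miatello and Will \cite{MW00} and Hilgert and Pasquale \cite{HP09} in general. In higher rank, Mazzeo and Vasy \cite{MV04,MV05} and Strohmaier \cite{Str05} continued the resolvent through the spectrum, but their domains omit the half-lines on which resonances may lie. The first resonances in higher rank were found by Hilgert, Pasquale and Przebinda \cite{HPP}, for $\X=\SL(3,\R)/\SO(3)$. Let $\rX^2$ be the bottom of the spectrum of the positive Laplacian $\Delta$ of this space. Their main result \cite[Theorem 20]{HPP} lifts $R(z)=(\Delta-\rX^2-z^2)^{-1}$ to a meromorphic function on a branched cover of a neighborhood of any initial segment of the negative imaginary axis. The poles are simple and lie above the points $-i(n+\frac12)\rX$, $n\in\NN$. The residues are multiples of the convolutions with the spherical functions $\varphi_{(n+\frac12)\rho}$.

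The proof in \cite{HPP} reduces the problem to an integral $F(z)$ over a circle and then has three stages. The circle is deformed, by an amount depending on $z$, and residues are collected. Each residue has infinitely many apparent poles, which are located and shown to be removable. Finally, the resulting local continuations are glued over the sheets of the cover. Contour deformation and gluing are also the method for the other rank two spaces treated in \cite{HPP2,HPP3}, and the delicacy of the deformations is pointed out in \cite[Section 6.1]{Hi23}. We know of no other proof for $\SL(3,\R)/\SO(3)$.

In this paper we prove the theorem without these three stages. The Plancherel density of $\X$ contains a product of three hyperbolic tangents whose arguments add up to zero, and
\begin{equation}\label{eq:tanh}
\tanh v_1\,\tanh v_2\,\tanh v_3=-(\tanh v_1+\tanh v_2+\tanh v_3)\qquad(v_1+v_2+v_3=0).
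\end{equation}
By symmetry, the three summands contribute equally to $F$ (Lemma \ref{lem:one}). One hyperbolic tangent remains, and we subtract its principal parts. Each pair of poles $\pm ia$ then contributes a multiple of the elementary integral
\begin{equation}\label{eq:integral}
\frac1{2\pi}\int_0^{2\pi}\frac{a\,d\theta}{z^2\cos^2\theta+a^2}=\frac1{\sqrt{z^2+a^2}}
\end{equation}
(Proposition \ref{pro:F}). The square root accounts for both the branching and the pole. The outcome is Theorem \ref{thm:main}, a single formula valid on all sheets, and not only near the imaginary axis. In Section \ref{sub:comparison} we recover from it the formulation given in \cite{HPP}, and correct a numerical factor in the residue.

The reduction to $F$ in Section \ref{sec:initial} is known from \cite{Str05,HPP}, and we include its short proof. The Riemann surface and its charts are taken from \cite{HPP}. A related idea appears in \cite{HPP3}, where the density factors as a polynomial times the density of a product of rank one spaces. Formulas \eqref{eq:tanh} and \eqref{eq:integral} are classical, and our contribution is their use here. Apart from basic complex analysis, we rely only on the standard facts recalled in Section \ref{sec:prelim}.

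\subsection*{Notation}
We write $\NN=\{0,1,2,\dots\}$, and $\C^+$, $\C^-$ for the open upper and lower half-planes. For $n\in\NN$ put
\[
a_n=n+\tfrac12,\qquad \Omega_n=\C\setminus\{iv;\ v\in\R,\ |v|\ge a_n\}.
\]
The open set $\Omega_n$ is stable under multiplication by $[-1,1]$, and in particular it is connected. The symbol $\sqrt{\cdot}$ denotes the principal square root, so that $\sqrt{z^2+a_n^2}$ is holomorphic and nowhere zero on $\Omega_n$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Roots and coordinates}
Let $\G=\SL(3,\R)$, $\K=\SO(3)$ and $\X=\G/\K$. The metric may be any positive multiple of the one given by the Killing form. Let $\fa$ be the space of real diagonal matrices of trace zero, and let $\inner\cdot\cdot$ be the induced inner product on $\fa^*$, extended bilinearly to $\fa^*_\C$. The roots are the differences of diagonal entries $\alpha_{j,k}=\varepsilon_j-\varepsilon_k$, $j\neq k$, and those with $j<k$ are positive. Their multiplicities are $1$, and the half-sum of the positive roots is $\rho=\alpha_{1,3}$. The Weyl group $\W=S_3$ is transitive on the roots, so they all have length $\rX=\inner\rho\rho^{1/2}$.

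We identify $(x,t)\in\C^2$ with $\lambda=x\,\alpha_{1,2}+t\,(\alpha_{1,3}+\alpha_{2,3})/\sqrt3\in\fa_\C^*$. Then $\inner\lambda\lambda=\rX^2(x^2+t^2)$, and the numbers $\lambda_{j,k}=\inner{\lambda}{\alpha_{j,k}}/\rX^2$ satisfy
\begin{equation}\label{eq:coords}
\lambda_{1,2}=x,\qquad \lambda_{2,3}=\tfrac12(-x+\sqrt3\,t),\qquad \lambda_{3,1}=\tfrac12(-x-\sqrt3\,t).
\end{equation}
In particular, if $\lambda=(z\cos\theta,z\sin\theta)$, then
\begin{equation}\label{eq:polar}
\lambda_{1,2}=z\cos\theta,\qquad \lambda_{2,3}=z\cos(\theta-\tfrac{2\pi}3),\qquad \lambda_{3,1}=z\cos(\theta+\tfrac{2\pi}3).
\end{equation}
The group $\W$ is generated by the reflection $(x,t)\mapsto(-x,t)$ and the rotation by $2\pi/3$.

\subsection{The resolvent of the Laplacian}
Let $\varphi_\lambda$, $\lambda\in\fa_\C^*$, be Harish-Chandra's spherical functions, parametrized so that $\Delta\varphi_{\lambda}=(\rX^2-\inner\lambda\lambda)\varphi_{\lambda}$. For $f\in C_c^\infty(\X)$ and $y\in\X$ set $(f\times\varphi_\lambda)(y)=\int_\G f(g\K)\varphi_\lambda(g^{-1}y)\,dg$. We use three facts.

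\begin{enumerate}
\item[(i)] The function $\varphi_\lambda$ depends only on the $\W$-orbit of $\lambda$, and it is strictly positive if $\lambda\in\fa^*$. See Harish-Chandra's integral formula \cite[Ch.~IV, Theorem 4.3]{He2}.
\item[(ii)] The function $\lambda\mapsto(f\times\varphi_{i\lambda})(y)$ is entire, and on $\fa^*$ it decreases faster than any power of $|\lambda|$. See \cite[Ch.~III, Lemma 1.2 and \S5]{He3}.
\item[(iii)] By the Gindikin--Karpelevich formula \cite[Ch.~IV, Theorem 6.14]{He2}, the Plancherel density of $\X$ is a positive multiple of
\[
p(\lambda)=\lambda_{1,2}\lambda_{2,3}\lambda_{3,1}\,\tanh(\pi\lambda_{1,2})\tanh(\pi\lambda_{2,3})\tanh(\pi\lambda_{3,1}).
\]
By the Plancherel theorem, $R(z)=(\Delta-\rX^2-z^2)^{-1}$ is given for $z\in\C^+$ by
\begin{equation}\label{eq:resolvent}
[R(z)f](y)=\frac1{2\pi|\W|}\int_{\R^2}\frac{(f\times\varphi_{i\lambda})(y)}{\inner\lambda\lambda-z^2}\;p(\lambda)\,dx\,dt.
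\end{equation}
See \cite[Ch.~III, \S1]{He3} and \cite[Section 1.4]{HP09}. The constant in front of the integral fixes our normalization of the Haar measure $dg$.
\end{enumerate}

From now on $f$ and $y$ are fixed, and $R(z)$ stands for the number $[R(z)f](y)$. Since $p$ is even, the numerator in \eqref{eq:resolvent} may be replaced by its even part
\[
h(\lambda)=h(x,t)=\tfrac12\big(f\times(\varphi_{i\lambda}+\varphi_{-i\lambda})\big)(y).
\]
This entire function is even and $\W$-invariant. Hence it is even in $x$ and in $t$ separately.

\section{Holomorphic extension across the spectrum}\label{sec:initial}

Define
\begin{equation}\label{eq:F}
F(z)=\frac1{2\pi}\int_0^{2\pi}(hp)(z\cos\theta,z\sin\theta)\,d\theta\qquad(z\in\Omega_0).
\end{equation}
The poles of $\tanh(\pi x)$ are the points $\pm ia_n$. They are simple, with residue $1/\pi$, and lie outside $\Omega_0$. If $z\in\Omega_0$, then the three numbers \eqref{eq:polar} belong to $\Omega_0$. Therefore $F$ is holomorphic on $\Omega_0$.

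\begin{pro}\label{pro:initial}
The function $R$ continues holomorphically from $\C^+$, through the positive real axis, to $\C^-\cap\rX\Omega_0$. There it is given by
\[
R(z)=R(-z)+\frac{\pi i}{|\W|\rX^2}\,F(z/\rX).
\]
The term $R(-z)$ is the original resolvent, and is holomorphic on all of $\C^-$.
\end{pro}

\begin{proof}
By (ii), $F$ decreases rapidly on $(0,\infty)$. So
\[
I(z)=\int_0^\infty\frac{F(r)\,r}{r^2-z^2}\,dr
\]
is an even holomorphic function on $\C\setminus\R$. Polar coordinates in \eqref{eq:resolvent} give $I(z)=|\W|\rX^2R(\rX z)$ on $\C^+$. Take an open disc $B$ with real center and with closure in the open right half-plane. In the path of integration, replace the diameter of $B$ by the lower half of $\partial B$. The new integral is holomorphic in $z\in B$. By the residue theorem, it equals $I(z)$ on $B\cap\C^+$ and $I(z)+\pi iF(z)=I(-z)+\pi iF(z)$ on $B\cap\C^-$. The last expression is holomorphic on $\C^-\cap\Omega_0$.
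\end{proof}

\section{Meromorphic extension}

\subsection{Partial fractions and the function $F$}
Put
\begin{equation}\label{eq:P}
P(x,z)=\tfrac34\,x\,(3t^2-x^2)\,h(x,t),\qquad\text{where } t^2=z^2-x^2.
\end{equation}
Only even powers of $x$ and of $t$ occur in the Taylor series of $h$. Hence $P$ is a well-defined entire function of $(x,z)$, and it is odd in $x$.

\begin{lem}\label{lem:one}
For $z\in\Omega_0$,
\[
F(z)=\frac1{2\pi}\int_0^{2\pi}P(z\cos\theta,z)\tanh(\pi z\cos\theta)\,d\theta.
\]
\end{lem}

\begin{proof}
Identity \eqref{eq:tanh} is the addition formula for $\tanh(v_1+v_2)$ with its denominator cleared. Since $\lambda_{1,2}+\lambda_{2,3}+\lambda_{3,1}=0$, it gives
\[
p(\lambda)=-\lambda_{1,2}\lambda_{2,3}\lambda_{3,1}\big(\tanh(\pi\lambda_{1,2})+\tanh(\pi\lambda_{2,3})+\tanh(\pi\lambda_{3,1})\big).
\]
In \eqref{eq:F}, the substitution $\theta\mapsto\theta+2\pi/3$ preserves $h$ and permutes the numbers \eqref{eq:polar} cyclically. So the three terms have the same integral, and we may keep three times the first. Finally, $-\lambda_{1,2}\lambda_{2,3}\lambda_{3,1}=\frac14x(3t^2-x^2)$ by \eqref{eq:coords}.
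\end{proof}

\begin{pro}\label{pro:F}
For every $N\in\NN$ there is a holomorphic function $F_N$ on $\Omega_{N+1}$ such that
\[
F(z)=F_N(z)+\frac{2i}\pi\sum_{n=0}^N\frac{P(ia_n,z)}{\sqrt{z^2+a_n^2}}\qquad(z\in\Omega_0).
\]
\end{pro}

\begin{proof}
As $P$ is odd in $x$, the principal parts of $x\mapsto P(x,z)\tanh(\pi x)$ at $ia_n$ and $-ia_n$ add up to
\[
\frac{P(ia_n,z)}{\pi}\Big(\frac1{x-ia_n}-\frac1{x+ia_n}\Big)=\frac{2i}\pi\,P(ia_n,z)\,\frac{a_n}{x^2+a_n^2}.
\]
Therefore
\begin{equation}\label{eq:partial}
P(x,z)\tanh(\pi x)=Q_N(x,z)+\frac{2i}\pi\sum_{n=0}^NP(ia_n,z)\,\frac{a_n}{x^2+a_n^2},
\end{equation}
where $Q_N$ is holomorphic on $\Omega_{N+1}\times\C$. (It is jointly holomorphic near $x=\pm ia_n$ because $(P(x,z)-P(b,z))/(x-b)$ is entire in $(x,z)$ for every $b\in\C$.) Since $\Omega_{N+1}$ is stable under multiplication by $\cos\theta$, the function
\[
F_N(z)=\frac1{2\pi}\int_0^{2\pi}Q_N(z\cos\theta,z)\,d\theta
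\]
is holomorphic on $\Omega_{N+1}$.

Formula \eqref{eq:integral} with $a=a_n$ holds for $z>0$ by the substitution $s=\tan\theta$, and hence for all $z\in\Omega_0$ by analytic continuation. Now set $x=z\cos\theta$ in \eqref{eq:partial}, average over $\theta$, and apply Lemma \ref{lem:one}.
\end{proof}

\subsection{Meromorphic extension of the resolvent}
Fix $N\in\NN$ and let $z^{(n)}=-ia_n\rX$. The set $D_N=\C^-\cap\rX\Omega_{N+1}$ is the lower half-plane, slit from $z^{(N+1)}$ downwards. Over it we consider
\[
\M_N=\Big\{(z,\zeta_0,\dots,\zeta_N)\in D_N\times\C^{N+1};\ \zeta_n^2=\Big(\frac{ia_n}z\Big)^2-\frac1{\rX^2},\ 0\le n\le N\Big\}.
\]
The right-hand side of the $n$-th equation has only one zero in $D_N$, a simple zero at $z^{(n)}$, and these zeros are distinct. Hence $\M_N$ is a Riemann surface with $2^{N+1}$ sheets over $D_N$, branched exactly above $z^{(0)},\dots,z^{(N)}$. At each of the $2^N$ points above $z^{(n)}$ the function $\zeta_n$ is a local coordinate, and
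\begin{equation}\label{eq:chart}
z=z^{(n)}\big/\sqrt{1+\rX^2\zeta_n^2}\,.
\end{equation}
The surface is connected, since a small loop around $z^{(n)}$ changes the sign of $\zeta_n$ alone. Its \emph{physical sheet} is the copy of $\C^-\cap\rX\Omega_0$ on which
\begin{equation}\label{eq:physical}
z\zeta_n=i\sqrt{(z/\rX)^2+a_n^2}\qquad(0\le n\le N).
\end{equation}

\begin{thm}\label{thm:main}
Let $f\in C_c^\infty(\X)$, $y\in\X$ and $N\in\NN$. There is a unique meromorphic function $\wt R_N$ on $\M_N$ that agrees on the physical sheet with the continuation of $R(z)=[R(z)f](y)$ from Proposition \ref{pro:initial}. It has the following properties.
\begin{enumerate}
\item[(a)] There is a holomorphic function $H_N$ on $D_N$ such that, on all of $\M_N$,
\begin{equation}\label{eq:main}
\wt R_N(z,\zeta)=H_N(z)+C\sum_{n=0}^N\wt G_n(z,\zeta),\qquad C=\frac{12\pi^2}{|\W|\rX^2},
\end{equation}
where
\begin{equation}\label{eq:G}
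\wt G_n(z,\zeta)=\frac{a_n(a_n^2-3z^2\zeta_n^2)}{8\pi^2\,z\,\zeta_n}\;h(ia_n,iz\zeta_n).
\end{equation}
\item[(b)] The only singularities of $\wt R_N$ are poles of order at most one above $z^{(0)},\dots,z^{(N)}$. The function $\wt R_N-C\wt G_n$ is holomorphic outside the fibers of the $z^{(m)}$ with $m\ne n$.
\item[(c)] At every point above $z^{(n)}$, the residue in the coordinate $\zeta_n$ is
\begin{equation}\label{eq:residue}
\Res_{\zeta_n=0}\wt R_N=\frac{3i}{2|\W|\rX^3}\,\Big(n+\frac12\Big)^2\big(f\times\varphi_{(n+\frac12)\rho}\big)(y).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Write $u=z/\rX$. The function
\[
H_N(z)=R(-z)+\frac{\pi i}{|\W|\rX^2}\,F_N(u)
\]
is holomorphic on $D_N$. Propositions \ref{pro:initial} and \ref{pro:F} give
\begin{equation}\label{eq:Rsqrt}
R(z)=H_N(z)-\frac2{|\W|\rX^2}\sum_{n=0}^N\frac{P(ia_n,u)}{\sqrt{u^2+a_n^2}}\qquad(z\in\C^-\cap\rX\Omega_0).
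\end{equation}
On the physical sheet, \eqref{eq:physical} and \eqref{eq:P} show that
\[
\sqrt{u^2+a_n^2}=-iz\zeta_n,\qquad P(ia_n,u)=\tfrac{3i}4\,a_n(a_n^2-3z^2\zeta_n^2)\,h(ia_n,iz\zeta_n).
\]
So \eqref{eq:Rsqrt} is the restriction to this sheet of the right-hand side of \eqref{eq:main}, which is meromorphic on $\M_N$. This proves existence and (a). Uniqueness holds because $\M_N$ is connected.

The function $\zeta_n\wt G_n$ is holomorphic on $\M_N$, and $\zeta_n$ vanishes only above $z^{(n)}$, where it is a local coordinate. This proves (b).

Above $z^{(n)}$, the value of $\zeta_n\wt G_n$ is
\[
\frac{a_n^3\,h(ia_n,0)}{8\pi^2z^{(n)}}=\frac{i\,a_n^2}{8\pi^2\rX}\,h(ia_n,0).
\]
The point $(ia_n,0)$ is $ia_n\alpha_{1,2}$, and both roots $\pm\alpha_{1,2}$ are $\W$-conjugate to $\rho$. Thus $h(ia_n,0)=(f\times\varphi_{a_n\rho})(y)$ by (i). Multiplication by $C$ gives (c).
\end{proof}

\subsection{Comparison with the original formulation}\label{sub:comparison}
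The proof is complete, and this subsection only translates the result. The surface $\M_{(\X,N)}$ of \cite{HPP} is the part of $\M_N$ over the strip $-a_{N+1}\rX<\operatorname{Im}z<0$. It has the same charts \eqref{eq:chart} and the same physical sheet, characterized by $z\zeta_n\to ia_n$ as $z\to0$. In \cite[Theorem 20]{HPP} the lift is obtained on a neighborhood of the preimage of the segment $-i\rX(0,a_{N+1})$. It is written there as a holomorphic function plus $C\,\wt G_{(\X,n)}$, on open sets that avoid the fibers of the $z^{(m)}$ with $m\neq n$. These statements follow from Theorem \ref{thm:main}(b) by restriction, once we know that $\wt G_{(\X,n)}=\wt G_n$.

To describe $\wt G_{(\X,n)}$, let $\xi=e^{i\pi/3}$, $\cz(w)=\frac12(w+w^{-1})$, $\sz(w)=\frac12(w-w^{-1})$ and
\[
\psi_u(w)=\frac{(iw)^2}{2\pi}\,h\big(u\,\cz(w),-iu\,\sz(w)\big),\qquad
\phi_u(w)=\frac{u\,\cz(w)}{iw}\,\tanh\big(\pi u\,\cz(w)\big).
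\]
Set $T(u,w)=\psi_u(w)\,\phi_u(\xi w)\,\phi_u(\xi^2w)$. The two expressions in the next lemma are the definition of $\wt G_{(\X,n)}$ and its local form in the chart \eqref{eq:chart}, as given in \cite{HPP}.

\begin{lem}\label{lem:compare}
Let $q=\sqrt{1+\rX^2\zeta_n^2}$. Then, as meromorphic functions,
\begin{equation}\label{eq:compare}
\wt G_n(z,\zeta)=T\Big(\frac z{\rX},\,\rX\Big(\frac{ia_n}z-\zeta_n\Big)\Big)\,\frac{ia_n/z}{-i\pi\zeta_n}
=T\Big(\frac{ia_n}q,\,q+\rX\zeta_n\Big)\,\frac q{i\pi\rX\zeta_n}.
\end{equation}
\end{lem}

\begin{proof}
Let $u=z/\rX$ and $w=\rX(ia_n/z-\zeta_n)$. The equation of $\M_N$ gives $w^{-1}=\rX(ia_n/z+\zeta_n)$. Hence the point $\lambda=(u\,\cz(w),-iu\,\sz(w))$ equals $(ia_n,iz\zeta_n)$. By \eqref{eq:coords}, we have $u\,\cz(\xi w)=-\lambda_{2,3}$ and $u\,\cz(\xi^2w)=\lambda_{3,1}$. These two numbers have difference $ia_n$ and product $\frac14(a_n^2-3z^2\zeta_n^2)$. Since $\tanh(v+i\pi a_n)\tanh v=1$ and $\xi^3=-1$, we obtain
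\[
T(u,w)=-\frac1{8\pi}\,(a_n^2-3z^2\zeta_n^2)\,h(ia_n,iz\zeta_n).
\]
This is the first equality. The second follows from \eqref{eq:chart} and $T(-u,-w)=T(u,w)$.
\end{proof}

\begin{rem}
In \cite{HPP} the metric is scaled so that $\rX^2=12$. The constant in \eqref{eq:residue} is then $i/(8|\W|\rX)$, whereas the arXiv version of \cite{HPP} prints $-1/(4|\W|)$. The printed value is the residue in the rescaled coordinate $2i\rX\zeta_n$. In the coordinate $\zeta_n$ itself, the local formula of \cite{HPP} confirms \eqref{eq:residue}: use the last expression in \eqref{eq:compare} and $T(ia_n,1)=-a_n^2h(ia_n,0)/(8\pi)$. The factor $2i\rX$ does not depend on $n$, $f$ or $y$, so the discrepancy affects neither the resonances nor the ranges of the residue operators.
\end{rem}

\section{The residue operators}

By Theorem \ref{thm:main}(c), the residue above $z^{(n)}$ depends neither on $N\geq n$ nor on the point chosen in the fiber. Up to a nonzero constant independent of $n$, it is the operator
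\begin{equation}\label{eq:operator}
C_c^\infty(\X)\ni f\longmapsto\big(n+\tfrac12\big)^2\,f\times\varphi_{(n+\frac12)\rho}\in C^\infty(\X).
\end{equation}
A pole is absent for a particular pair $(f,y)$ exactly when this convolution vanishes at $y$. All of the poles do occur.

\begin{cor}
Let $f\in C_c^\infty(\X)$ be nonnegative and not identically zero. Then, for every $y\in\X$, each of the $(N+1)2^N$ points of $\M_N$ above $z^{(0)},\dots,z^{(N)}$ is a pole of $\wt R_N$ of order exactly one. Thus the resonances lie precisely above the points $-i(n+\frac12)\rX$, $n\in\NN$.
\end{cor}

\begin{proof}
By (i), $\varphi_{(n+\frac12)\rho}$ is strictly positive, so \eqref{eq:residue} is not zero.
\end{proof}

The representations of $\G$ on the ranges of the operators \eqref{eq:operator} are studied in \cite[Section 4]{HPP}. That study starts from formula \eqref{eq:operator} and does not depend on how the continuation is obtained, so we do not repeat it.

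\end{document}
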